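\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}

\title[Graphicality by Gluing]{A Short Proof that McMullen's Operations Preserve Graphicality, with an Application to Order Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ver}{Vert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Pscr}{\mathscr{P}}
\newcommand{\Cscr}{\mathscr{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
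\newtheorem*{observation}{Observation}

\begin{document}

\begin{abstract}
A polytope is called graphic if its slack ideal equals the toric ideal of its non-incidence graph, a condition that certifies projective uniqueness. Bogart, Gouveia, and Torres proved that graphicality passes to joins, to vertex sums and, under McMullen's hypothesis, to vertex splits. We give a short proof that treats the three operations in the same way: two parts of a slack matrix over a commutative ring are rescaled separately, and the two scalings are glued.

As an application, we prove their conjecture that every finite poset with no 3-antichain has a graphic order polytope. We also show that the converse they conjectured is false.
\end{abstract}
\maketitle

\section{Introduction}

Some polytopes are determined by their face lattices up to a projective transformation. These \emph{projectively unique} polytopes have been studied since the work of Perles, Shephard and McMullen \cite{PS74,Mc76}, but there are few general ways of producing them. The best known is McMullen's theorem that the property passes to joins, vertex sums and certain vertex splits.

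There is also an algebraic route. The realizations of a polytope $P$ are encoded by its slack ideal $I_P$ \cite{GPRT17,GMTW19}. Gouveia, Macchia, Thomas, and Wiebe \cite{GMTW20} compared $I_P$ with a toric ideal $T_P$, and showed that $P$ is projectively unique when the two coincide. In that case $P$ is called \emph{graphic}. The main theorem of Bogart, Gouveia, and Torres \cite[Theorem 3.1]{BGT} says that McMullen's theorem remains true with ``graphic'' in place of ``projectively unique''.

Their proof, the only one we know of, establishes the two inclusions between the ideals separately for each operation. For joins it uses a result on saturated sums of ideals. For vertex sums it sorts the chordless cycles of a graph into cases. For vertex splits it reduces by induction to two special families of cycles, and then uses the characterization of slack matrices from \cite{GGKPRT13} to reach McMullen's hypothesis.

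The proof given here needs none of these steps. We observe that $P$ is graphic exactly when each of its slack matrices over each commutative algebra can be scaled to a $0/1$ matrix. This one condition accounts for both inclusions. For each operation, the new matrix is covered by two parts that can be scaled by hypothesis, and the scalings can be glued if the overlap is empty or connected. The overlap is empty for a join and a star for a vertex sum. For a vertex split, McMullen's hypothesis makes it connected.

Several ingredients come from earlier work. Scaling along a spanning forest goes back to Brylawski and Lucas \cite{BL76}, and is applied to slack matrices in \cite{GMTW20,MW20}. Our Lemma \ref{lem:factor} is a version over rings of arguments in \cite[Sections 3 and 4]{GMTW20}, and Lemma \ref{lem:interval} repackages the flag argument of \cite{GMTW19,BGT}. The submatrices that we use, and the role of connectivity for vertex splits, already appear in \cite{BGT}. For matroids, rescaling classes of representations over general coefficients are glued by Baker, Lorscheid, Walsh, and Zhang \cite{BLWZ}. Our contribution is to replace the analysis of generators by the gluing of scalings. No lemma or theorem of \cite{BGT} is assumed.

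The same viewpoint simplifies the application to order polytopes. It is shown in \cite[Theorem 5.4]{BGT} that a \emph{ranked} poset with no 3-antichain has a graphic order polytope. We prove this without the rank hypothesis, as predicted by \cite[Conjecture 5.6]{BGT}. We also find a poset that has a 3-antichain and a projectively unique order polytope, contrary to \cite[Conjecture 5.8]{BGT}.

\textbf{Organization.} Section \ref{sec:background} collects definitions and standard facts. The whole proof of the main theorem is in Section \ref{sec:operations}. Section \ref{sec:order} deals with order polytopes.

\textbf{Notation.} The ground field $\kk$ is $\RR$ or $\mathbb{C}$, and a \emph{ring} is a commutative $\kk$-algebra with identity. For a matrix $M$ over a ring, $\rank M\le r$ means that all $(r+1)$-minors of $M$, and hence all larger minors, are zero. The faces of a polytope $P$ include $P$ and the empty face, which has dimension $-1$. The vertex set of $P$ is $\ver(P)$.

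\section{Background}\label{sec:background}

\subsection{The McMullen operations}\label{sec:mcmullen}

\begin{definition}
Let $P$ be a $d$-polytope and $Q$ an $e$-polytope.
\begin{enumerate}
\item If $P$ and $Q$ are placed in skew affine subspaces of $\RR^{d+e+1}$, then $\conv(P\cup Q)$ is their \emph{join} $P\vee Q$.
\item Let $\vv\in\ver(P)$ and $\w\in\ver(Q)$. If $P$ and $Q$ are placed in $\RR^{d+e}$ so that their affine hulls meet only in the point $\p=\vv=\w$, then $\conv(P\cup Q)$ is their \emph{vertex sum} $P\oplus_{(\vv,\w)}Q$, also written $P\oplus_{\p}Q$.
\item Let $\p\in\ver(P)$, place $P$ in $\RR^d\times\{0\}$, and put $\p^{\pm}=(\p,\pm1)$. The convex hull of $\p^+$, $\p^-$ and $\ver(P)\setminus\{\p\}$ is the \emph{vertex split} $P_{\p}$.
\end{enumerate}
\end{definition}

We use the classical description of the facets of these polytopes; see \cite{Mc76}.

\begin{observation}
Let $F$ range over the facets of $P$, and $G$ over those of $Q$.
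\begin{enumerate}
\item The join has dimension $d+e+1$. Its facets are $\conv(F\cup Q)$ and $\conv(P\cup G)$.
\item The vertex sum has dimension $d+e$. Its facets are $\conv(F\cup Q)$ for $\p\in F$, $\conv(P\cup G)$ for $\p\in G$, and $\conv(F\cup G)$ for $\p\notin F\cup G$.
\item The vertex split has dimension $d+1$, and its vertices are the points in its definition. Each $F\ni\p$ gives one facet, in which the vertex $\p$ is replaced by both $\p^+$ and $\p^-$. Each $F\not\ni\p$ gives two facets $F^{\pm}=\conv(F\cup\{\p^{\pm}\})$.
\end{enumerate}
In (1) and (2), $P$ and $Q$ are faces that together contain all vertices, and a facet listed as $\conv(X\cup Y)$ meets $P$ in $X$ and $Q$ in $Y$.
\end{observation}

\subsection{Slack Ideals and Graphic Polytopes}

Let $P$ be a $d$-polytope, with an affine inequality $h_F\ge0$ chosen for each facet $F$. The matrix $(h_F(\vv))$, with a row for each facet and a column for each vertex, is a \emph{slack matrix} of $P$. It has rank $d+1$. Putting a variable $x_{F\vv}$ in place of each nonzero entry gives the \emph{symbolic slack matrix} $S_P(\x)$, and putting a $1$ gives $S_P(\mathbf 1)$. The \emph{non-incidence graph} $\G_P$ has the facets and vertices of $P$ as its nodes, and an edge $F\vv$ whenever $\vv\notin F$.

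\begin{definition}[\cite{GPRT17,GMTW20}]
The \emph{slack ideal} $I_P\subseteq\kk[\x]$ is the saturation of the ideal of $(d+2)$-minors of $S_P(\x)$ by the product of all variables. The \emph{toric ideal} $T_P$ of $\G_P$ is the kernel of
\[
\pi:\kk[\x]\longrightarrow\kk[\mathbf y^{\pm1},\mathbf z^{\pm1}],\qquad x_{F\vv}\longmapsto y_Fz_{\vv}.
\]
The polytope $P$ is \emph{graphic} if $I_P=T_P$.
\end{definition}

A cycle $C$ of $\G_P$ whose consecutive edges carry the variables $x_1,\dots,x_{2k}$ gives a binomial $f_C=x_1x_3\cdots x_{2k-1}-x_2x_4\cdots x_{2k}$, which clearly lies in $T_P$. The binomials of the chordless cycles generate $T_P$ \cite[Lemma 3.3]{GMTW20}, so this is the ideal used in \cite{BGT}.

Two further facts are needed only in Section \ref{sec:order}. Graphic polytopes are projectively unique \cite[Theorem 4.4]{GMTW20}. Two polytopes whose slack matrices differ by positive row and column scalings are projectively equivalent \cite[Corollary 1.5]{GPRT17}.

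\subsection{Order Polytopes}

Let $\Pscr$ be a poset with $d$ elements, and form $\widehat{\Pscr}$ by adjoining a least element $\hat0$ and a greatest element $\hat1$. With the convention $t_{\hat0}=0$ and $t_{\hat1}=1$, the \emph{order polytope} of $\Pscr$ is
\[
\Ord(\Pscr)=\{\mathbf t\in\RR^{\Pscr}: t_i\le t_j\text{ whenever }i\preceq j\text{ in }\widehat{\Pscr}\}.
\]

\begin{theorem}[\cite{S86}]
The polytope $\Ord(\Pscr)$ has dimension $d$, and its vertices are the indicator vectors of the filters (upward closed subsets) of $\Pscr$. It has one facet inequality $t_j-t_i\ge0$ for each cover relation $i\lessdot j$ of $\widehat{\Pscr}$.
\end{theorem}

These inequalities give the $0/1$ slack matrix $S_{\Ord(\Pscr)}(\mathbf 1)$.

\section{Graphicality under the McMullen Operations}\label{sec:operations}

In this section we prove the theorem of Bogart, Gouveia, and Torres.

\begin{theorem}\label{thm:main}
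Let $P$ be a $d$-polytope and $Q$ an $e$-polytope.
\begin{enumerate}
\item The join $P\vee Q$ is graphic exactly when both $P$ and $Q$ are.
\item If $P$ and $Q$ are graphic, then every vertex sum $P\oplus_{(\vv,\w)}Q$ is graphic.
\item Let $\p\in\ver(P)$, and suppose that $P$ cannot be written as a vertex sum at $\p$. If $P$ is graphic, then so is $P_{\p}$.
\end{enumerate}
\end{theorem}

In (3) we only forbid sums in which both summands have positive dimension, since every polytope is the vertex sum of itself and a point.

\subsection{Auxiliary results}

We begin by letting the entries of a slack matrix lie in a ring. Fields would not be enough, because they detect only the radical of $I_P$.

\begin{definition}
Let $R$ be a ring. An \emph{$R$-slack matrix} of a $d$-polytope $P$ is a matrix $M=(m_{F\vv})$ with $\rank M\le d+1$ that is obtained by substituting units of $R$ for the variables of $S_P(\x)$. We say that $M$ \emph{factors on} a subgraph $\HH$ of $\G_P$ if units $a_F,b_{\vv}$ can be assigned to the nodes of $\HH$ so that
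\[
m_{F\vv}=a_Fb_{\vv}\qquad\text{for every edge $F\vv$ of $\HH$.}
\]
If this holds for $\HH=\G_P$, so that $M$ is a row and column scaling of $S_P(\mathbf 1)$, we simply say that $M$ \emph{factors}.
\end{definition}

Note that $M$ factors on every forest: assign $1$ to a root of each tree, and solve for the other units one edge at a time.

\begin{lemma}[Factorization Lemma]\label{lem:factor}
A polytope $P$ is graphic if and only if, for every ring $R$, every $R$-slack matrix of $P$ factors.
\end{lemma}

\begin{proof}
Evaluation at an $R$-slack matrix kills the $(d+2)$-minors and sends monomials to units. Hence $I_P$ vanishes at every $R$-slack matrix.

Suppose $I_P=T_P$, and let $M$ be an $R$-slack matrix. Choose units $a_F,b_{\vv}$ that factor $M$ on a maximal spanning forest of $\G_P$. Any other edge closes a cycle $C$ with the forest, and $f_C$ vanishes both at $(m_{F\vv})$ and at $(a_Fb_{\vv})$. These two families of units agree on the remaining edges of $C$, so they agree on this edge too.

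Conversely, suppose all $R$-slack matrices factor. Let $R$ be the quotient of $\kk[\x^{\pm1}]$ by the $(d+2)$-minors of $S_P(\x)$, so that $I_P$ is the kernel of $\kk[\x]\to R$. The image of $S_P(\x)$ is an $R$-slack matrix, so this map has the form $x_{F\vv}\mapsto a_Fb_{\vv}$. It therefore kills $\ker\pi$, and $T_P\subseteq I_P$. An ordinary slack matrix of $P$ also factors, so $S_P(\mathbf 1)$ has rank $d+1$. Its scaling $\pi(S_P(\x))$ is then a slack matrix over $\kk[\mathbf y^{\pm1},\mathbf z^{\pm1}]$. Thus $\pi$ kills $I_P$, and $I_P\subseteq T_P$.
\end{proof}

For faces $E\subseteq E'$ of $P$, let $M[E,E']$ be the submatrix of $M$ whose rows are the facets containing $E$ and whose columns are the vertices of $E'$.

\begin{lemma}[Interval Lemma]\label{lem:interval}
If $M$ is an $R$-slack matrix of $P$, then
\[
\rank M[E,E']\le\dim E'-\dim E .
\]
\end{lemma}

\begin{proof}
This holds by definition for $M[\emptyset,P]=M$. We use downward induction on $r=\dim E'-\dim E$. Let $\mu$ be an $(r+1)$-minor of $M[E,E']$.

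If $E'\ne P$, take a face $D$ that has $E'$ as a facet. There are a facet $F\supseteq E'$ of $P$ and a vertex $\vv\in D\setminus F$. Row $F$ of $M[E,E']$ is zero, so we may assume that $\mu$ avoids it. Adding row $F$ and column $\vv$ then gives an $(r+2)$-minor of $M[E,D]$ equal to $\pm m_{F\vv}\mu$. It vanishes by induction, and $m_{F\vv}$ is a unit, so $\mu=0$.

If $E\neq\emptyset$, take a facet $D$ of $E$, a facet $F\supseteq D$ of $P$ and a vertex $\vv\in E\setminus F$. Now column $\vv$ of $M[E,E']$ is zero, and the same argument applies inside $M[D,E']$.
\end{proof}

\begin{lemma}[Gluing Lemma]\label{lem:glue}
If $M$ factors on $\HH_1$ and on $\HH_2$, and the graph $\HH_1\cap\HH_2$ is connected or has no nodes, then $M$ factors on $\HH_1\cup\HH_2$.
\end{lemma}

\begin{proof}
Let $(a,b)$ and $(a',b')$ be the two factorizations. On a common edge $F\vv$ we have $a_F/a'_F=b'_{\vv}/b_{\vv}$. By connectedness, these ratios equal a single unit $c$ at all common nodes. The factorization $(ca',c^{-1}b')$ on $\HH_2$ then agrees with $(a,b)$ at those nodes.
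\end{proof}

In each of the three proofs below, $K$ denotes the new polytope and $M$ is an arbitrary $R$-slack matrix of $K$. By the Factorization Lemma, to prove that $K$ is graphic we only have to show that $M$ factors.

\subsection{The join operation}

Here the two parts do not overlap.

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
For $K=P\vee Q$, the matrix $M$ is block diagonal, and its blocks have the zero patterns of $S_P(\x)$ and $S_Q(\x)$. By the Interval Lemma for $M[\emptyset,P]$ and $M[\emptyset,Q]$, they are $R$-slack matrices of $P$ and $Q$. If $P$ and $Q$ are graphic, both blocks factor, and so does $M$.

Conversely, let $K$ be graphic and let $N$ be an $R$-slack matrix of $P$. Form the block diagonal matrix of $N$ and an ordinary slack matrix $S$ of $Q$. Each of its $(d+e+3)$-minors is zero or is the product of an $r$-minor of $N$ and an $s$-minor of $S$ with $r+s=d+e+3$. Such a product vanishes, since $r\ge d+2$ or $s\ge e+2$. So we have an $R$-slack matrix of $K$. It factors, and hence so does $N$. Thus $P$ is graphic, and by symmetry so is $Q$.
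\end{proof}

\subsection{The vertex sum operation}

Here the two parts overlap in a star.

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $K=P\oplus_{\p}Q$. Let $\HH_P$ be the subgraph of $\G_K$ induced by the vertices of $P$ and the facets of $K$ that do not contain $P$, and define $\HH_Q$ likewise. Their union is $\G_K$. Their common nodes are $\p$ and the facets $\conv(F\cup G)$ with $\p\notin F\cup G$, so their intersection is a star centered at $\p$. By the Gluing Lemma and symmetry, it suffices to factor $M$ on $\HH_P$.

For each facet $F$ of $P$, choose a facet $F^*$ of $K$ with $F^*\cap P=F$. By the Interval Lemma, the rows $F^*$ of $M[\emptyset,P]$ form an $R$-slack matrix of $P$. Since $P$ is graphic, there are units with $m_{F^*\vv}=a_{F^*}b_{\vv}$ for all $F$ and all $\vv\in\ver(P)\setminus F$.

Any other facet $D$ in $\HH_P$ also meets $P$ in a facet $F$ of $P$. Both $D$ and $F^*$ index rows of $M[F,P]$, whose $2$-minors vanish by the Interval Lemma. So the unit $c=m_{D\vv}/m_{F^*\vv}$ is the same for all $\vv\in\ver(P)\setminus F$. Setting $a_D=c\,a_{F^*}$ extends the factorization to $D$.
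\end{proof}

\subsection{The vertex splitting operation}

Let $V=\ver(P)\setminus\{\p\}$, and let $\mathcal F$ be the set of facets of $P$ through $\p$, which we identify with the corresponding facets of $P_{\p}$. By Section \ref{sec:mcmullen}, the zero patterns for $P$ and $P_{\p}$ are
\[
\begin{array}{c|cc}
 & V & \p\\ \hline
\mathcal F & A & \mathbf 0\\
F\not\ni\p & B & \mathbf 1
\end{array}
\qquad\text{and}\qquad
\begin{array}{c|ccc}
 & V & \p^- & \p^+\\ \hline
\mathcal F & A & \mathbf 0 & \mathbf 0\\
F^+ & B & \mathbf 1 & \mathbf 0\\
F^- & B & \mathbf 0 & \mathbf 1
\end{array}\ .
\]
The second consists of two copies of the first, overlapping in $A$.

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let $K=P_{\p}$. By the Interval Lemma, $M[\p^+,K]$ and $M[\p^-,K]$ have rank at most $d+1$. After deleting the zero column from each, they are $R$-slack matrices of $P$, and so they factor. The corresponding subgraphs cover $\G_K$, and their intersection is the graph $\HH$ induced by $\mathcal F\cup V$. By the Gluing Lemma we are done unless $\HH$ has at least two components.

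Suppose it does. Every facet in $\mathcal F$ misses a vertex in $V$, so every component meets $V$. Let $V_1$ be the part of $V$ in one component, and let $V_2=V\setminus V_1$. Both are nonempty, and each facet in $\mathcal F$ contains all of $V_1$ or all of $V_2$. Take $\p$ as the origin, and let $L_i$ be the linear span of $V_i$. Then $L_1\cap L_2$ lies in every facet hyperplane of $P$ through the vertex $\p$, so $L_1\cap L_2=\{\p\}$. This means that
\[
P=\conv(V_1\cup\{\p\})\oplus_{\p}\conv(V_2\cup\{\p\}),
\]
contrary to the hypothesis.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Graphicality of order polytopes}\label{sec:order}

In \cite{BGT}, ranked posets with no 3-antichain are built one rank at a time, using a dictionary between operations on posets and on polytopes. With the Factorization Lemma we need only the join, and the rank plays no role. The tree argument below is the familiar rank test for balance in a gain graph \cite{Z03}. The case of two unrelated chains, which gives a product of two simplices, is contained in \cite[Proposition 4.1]{GMTW20}.

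\begin{theorem}\label{thm:width}
If a finite poset $\Pscr$ has no antichain of size three, then $\Ord(\Pscr)$ is graphic, and in particular projectively unique.
\end{theorem}

\begin{proof}
Let $K=\Ord(\Pscr)$ and $S=S_K(\mathbf 1)$. We use induction on $d=|\Pscr|$. For $d=0$, $K$ is a point and both ideals are zero. Suppose some element $i$ is comparable to all others. The faces $t_i=1$ and $t_i=0$ are copies of the order polytopes of $\{j:j\prec i\}$ and $\{j:j\succ i\}$. They contain all vertices and their dimensions add up to $d-1$. So $K$ is their join, and is graphic by Theorem \ref{thm:main} (1).

Now suppose there is no such element. By Dilworth's theorem \cite{D50}, a finite poset with no 3-antichain can be partitioned into two chains. Both chains are maximal, because an element that could be added to the other chain would be comparable to everything. With $\hat0$ and $\hat1$ adjoined, their cover relations give disjoint sets of facets $\mathcal A$ and $\mathcal B$, with $d+2$ facets in total. Each vertex of $K$ lies outside exactly one facet in $\mathcal A$ and exactly one in $\mathcal B$. Thus the rows $\mathcal A\cup\mathcal B$ of $S$ form the node-edge incidence matrix of a bipartite graph $\Lambda$, whose edges are indexed by $\ver(K)$.

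These $d+2$ rows have rank $d+1$, since their functions $t_j-t_i$ span all affine functions. Each component of $\Lambda$ gives an independent relation among them, so $\Lambda$ is connected. Let $W\subseteq\ver(K)$ index the $d+1$ edges of a spanning tree.

Let $M$ be an $R$-slack matrix of $K$. The subgraph of $\G_K$ induced by $\mathcal A\cup\mathcal B\cup W$ is a subdivision of that tree. So after scaling, $M$ agrees with $S$ on the submatrix with rows $\mathcal A\cup\mathcal B$ and columns $W$. Deleting one row of the incidence matrix of a tree leaves a square matrix $U$ of determinant $\pm1$. All minors of $M$ that border $U$ have size $d+2$ and vanish, so the Schur complement of $U$ in $M$ is zero. Hence:
\begin{enumerate}
\item[(a)] every column of $M$ is an $R$-linear combination of the columns in $W$;
\item[(b)] every row of $M$ is an $R$-linear combination of the rows in $\mathcal A\cup\mathcal B$.
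\end{enumerate}
In each column of $W$, the entries in $\mathcal A$ and the entries in $\mathcal B$ have the same sum. By (a) this holds in all columns. Each of these sums consists of a single unit, so after scaling the remaining columns, $M$ agrees with $S$ on the whole of the rows $\mathcal A\cup\mathcal B$.

By (b), row $F$ of $M$ now lists the values at the vertices of an affine map $\RR^{\Pscr}\to R$. This map vanishes on the hyperplane spanned by $F$, so it equals $a_Fh_F$ for some $a_F\in R$, where $h_F=t_j-t_i$ defines $F$. For $\vv\notin F$ we get $m_{F\vv}=a_F$. Thus $M$ factors, and the Factorization Lemma applies.
\end{proof}

It is conjectured in \cite[Conjecture 5.8]{BGT} that a 3-antichain always prevents projective uniqueness. The crown on six elements is a counterexample.

\begin{proposition}\label{prop:crown}
Let $\Cscr$ be the poset of nonempty proper subsets of $\{1,2,3\}$, ordered by inclusion. Then $\Ord(\Cscr)$ is projectively unique, although the singletons form a 3-antichain.
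\end{proposition}

\begin{proof}
The Hasse diagram of $\widehat{\Cscr}$ is the graph of a cube, whose edges we orient upward. So $K=\Ord(\Cscr)$ is a $6$-polytope whose $12$ facets are indexed by these edges. Let $M$ be a slack matrix of any polytope combinatorially equivalent to $K$.

For each square $\sigma$ of the cube, the four corresponding facets contain a common $3$-dimensional face $E$, given by $t_{\{i,j\}}=0$ or by $t_{\{i\}}=1$. Since $\rank M[E,K]\le3$, their rows satisfy a nontrivial linear relation $r_\sigma\in\RR^{12}$. This relation involves all four rows. Indeed, a relation among at most three nonzero nonnegative rows expresses one of them as a positive combination of others, which would put one facet inside another.

The six vectors $r_\sigma$ lie in the left kernel of $M$, which has dimension $12-7=5$, so they are dependent. Each edge lies in exactly two squares, so a dependence that involves a square also involves its neighbors. It therefore involves all six, and we may rescale them so that $\sum_\sigma r_\sigma=0$.

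Orient the squares coherently, so that their signed boundaries $\partial\sigma\in\{0,\pm1\}^{12}$ also sum to zero. For each edge $c$, the nonzero number $r_\sigma(c)/\partial\sigma(c)$ is then the same for both squares $\sigma$ containing $c$. Multiply row $c$ of $M$ by this number. Every column is now orthogonal to all the $\partial\sigma$, and these span the cycle space of the cube graph. So each column has the form $(g(j)-g(i))_{i\lessdot j}$ for some $g:\widehat{\Cscr}\to\RR$.

The column of a filter $J$ vanishes on the covers inside $J\cup\{\hat1\}$ and on those inside its complement. Both sets are connected in the Hasse diagram, so $g$ is constant on each, and the column is a multiple of the same column of $S_K(\mathbf 1)$. Hence the original $M$ is a row and column scaling of $S_K(\mathbf 1)$. Taking absolute values makes the scalars positive, so the two polytopes are projectively equivalent.
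\end{proof}

In view of Theorem \ref{thm:width} and Proposition \ref{prop:crown}, the absence of 3-antichains is sufficient but not necessary for an order polytope to be projectively unique. We leave open the problem of finding a condition on the poset that is both.

\end{document}
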